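\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\hypersetup{urlcolor=blue, citecolor=red}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\m}{\mathfrak m}
\newcommand{\Trd}{\operatorname{Trd}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sm}{\setminus}

\begin{document}
\hbox{Preprint, December 2026}
\medskip

\title[A short proof of the $7$ unknowns theorem for $\Q\sm\Z$]
{A short proof that $\Q\sm\Z$ is diophantine over $\Q$ with $7$ unknowns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Diophantine sets, universal definability, global fields, quaternion
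algebras, Hilbert's tenth problem}

\begin{abstract}
In July 2026 Z.-W. Sun showed that the complement of a ring of $S$-integers in a
global field $K$ is diophantine over $K$ with $7$ unknowns; the basic example is
$\Q\sm\Z$. We give a short proof of this theorem which is the same in all
characteristics and writes down the polynomial. It quotes only the approximation
theorems and textbook facts on quaternion algebras. Its two main steps are the
computation of the norm of a commutator and a birational change of variables in
the plane.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Matiyasevich \cite{M70} settled Hilbert's Tenth Problem in 1970: solvability of
polynomial equations in integers is undecidable. The corresponding problem for
$\Q$ has motivated much work on defining $\Z$ inside $\Q$. Robinson \cite{R49}
found a first-order definition in 1949, and Poonen \cite{Po} a
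universal-existential one in 2009. Koenigsmann \cite{K} then found a universal
one; in other words, $\Q\sm\Z$ is diophantine over $\Q$. His theorem was carried
over to all global fields by Park \cite{Park}, Eisentr\"ager and Morrison
\cite{EM}, and Daans \cite{Daans2021}. The number of unknowns fell to $37$ in
\cite{Daans2021}, to $32$ (for $\Q$) in \cite{ZS}, to $10$ in \cite{Daans2024},
and to $7$ in Sun's preprint \cite{Sun7}.

Throughout, $K$ is a global field and $V_K$ is the set of its finite places,
regarded as valuations with value group $\Z$. Complex places play no role, so a
\emph{place} will always be finite or real. The completion at a place $v$ is
$K_v$, with its usual absolute value $|\cdot|_v$. For $v\in V_K$, the valuation
ring of $K_v$ and its maximal ideal are $\cO_v$ and $\m_v$. For a finite set $S$
of places we put
\[
 \cO_S=\{x\in K:\ v(x)\ge0\ \text{for all}\ v\in V_K\sm S\}.
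\]

Our purpose is to give a simple proof of the main theorem of \cite{Sun7}.

\begin{theorem}[Sun]\label{thm:main}
For each global field $K$ and each finite $S_0\subseteq V_K$, some polynomial
$F\in K[X,Y_1,\ldots,Y_7]$ satisfies
\[
 x\in\cO_{S_0}\iff
 \forall y_1,\ldots,y_7\in K\,[F(x,y_1,\ldots,y_7)\ne0]
 \qquad(x\in K).
\]
\end{theorem}

The case $K=\Q$, $S_0=\varnothing$ is the statement in the title.

The proof in \cite{Sun7} starts from Daans' description of
$\bigcup_{w\notin S}\m_w$ \cite[Lemmas~5.2 and 5.5]{Daans2024}, and it saves one
variable by a nonconstructive theorem of Daans, Dittmann and Fehm
\cite[Theorem~1.4]{DDF}. It also needs a compactness argument, the Weil bound for
character sums, and a separate treatment of characteristic $2$ by differentials.
We use none of these.

Smaller numbers of unknowns have since been obtained, and we claim no new bound.
Sun reached $4$ in a revision \cite{Sun4} of his preprint, which we know only from
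citations. In \cite{Sun3} he obtains $3$ for $\Q$ and for function fields, and $4$
for number fields. That paper uses descent and rank-one theorems for elliptic
curves, Ch\^atelet surfaces, and further arguments in characteristic $2$.
Hu \cite{Hu} has another proof that $K\sm\cO_{S_0}$ is diophantine, with many more
unknowns.

We keep the strategy of Koenigsmann, in the form given to it by Daans
\cite{Daans2021,Daans2024}. A quaternion algebra ramified at an odd number of
places of $S$ must ramify at some $w\notin S$, and one forces $x$ to have a pole
at $w$. We do this with the single equation
\[
 \Nrd(\gamma)=\frac{(1+4a)b}{a^2(a+b)^2}\,(x^2+\rho)^2,
\]
where $\rho$ is a constant and $\gamma$ is an element of reduced trace $1$ in the
quaternion algebra $[a,b)_K$. At a ramified finite place, the left side has
valuation at most $0$. The fraction has positive valuation there, because it is
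the norm of a commutator (Section~\ref{sec:trace}). The element $\gamma$ takes
three unknowns, and an explicit parametrization of suitable pairs $(a,b)$ takes
four (Section~\ref{sec:family}).

The following classical theorem holds in every characteristic; see
\cite[Main Theorem~14.6.1 and Proposition~14.6.7]{Voight}. For a quaternion
algebra $Q$ over $K$, we write $\Delta(Q)$ for the set of places $v$, real ones
included, at which $Q_v=Q\otimes_KK_v$ is a division algebra.

\begin{theorem}[Albert--Brauer--Hasse--Noether]\label{thm:ABHN}
{\rm(i)} The sets $\Delta(Q)$ are exactly the finite sets of places of even
cardinality.

{\rm(ii)} A separable quadratic extension $E/K$ embeds in $Q$ if and only if
$E\otimes_KK_v$ is a field for every $v\in\Delta(Q)$.
\end{theorem}

We also use weak approximation: $K$ is dense in $\prod_{v\in S}K_v$ for finite
$S$. Strong approximation enters once, in the following form. Given $v_0\in V_K$
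and a place $v_1\ne v_0$, there is $\rho\in\cO_{\{v_0,v_1\}}$ with
$v_0(\rho)=-1$. For both theorems see \cite[\S6 and \S15]{Cassels}.

\section{Quaternions of reduced trace one}\label{sec:trace}

The quaternion algebras over a field $L$ are the algebras $[a,b)_L$, with
$a,b\in L$ and $(1+4a)b\ne0$, generated by $e$ and $j$ subject to
\begin{equation}\label{eq:relations}
 e^2-e=a,\qquad j^2=b,\qquad ej+je=j
\end{equation}
(see \cite[Section~3]{Daans2024}). Note that $(2e-1)^2=1+4a$ and
$ej-je=(2e-1)j$. The reduced trace and norm of $\alpha=x_1+x_2e+(x_3+x_4e)j$ are
\[
 \Trd(\alpha)=2x_1+x_2,\qquad
 \Nrd(\alpha)=x_1^2+x_1x_2-ax_2^2-b(x_3^2+x_3x_4-ax_4^2),
\]
and $\alpha^2-\Trd(\alpha)\alpha+\Nrd(\alpha)=0$.

For a quaternion algebra $Q$ over $K$, define
\[
 \cN(Q)=\{\Nrd(\alpha):\ \alpha\in Q,\ \Trd(\alpha)=1\}.
\]
Substituting $x_2=1-2x_1$, we see that $\cN([a,b)_K)$ is the set of values on
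$K^3$ of
\begin{equation}\label{eq:n}
 n_{a,b}(Z_1,Z_2,Z_3)=(1+4a)(Z_1-Z_1^2)-a-b(Z_2^2+Z_2Z_3-aZ_3^2).
\end{equation}

For $v\in V_K$, let
\[
 R_v=\{(a,b)\in\cO_v^2:\ X^2-X-a\ \text{is irreducible modulo}\ \m_v,\ \ v(b)=1\}.
\]
This set is open. It is nonempty, since the map $t\mapsto t^2-t$ on the finite
residue field is not injective and hence not surjective. We recall the standard
local facts \cite[Main Theorem~12.3.2 and \S13.3]{Voight}.

\begin{itemize}
\item[(L1)] Up to isomorphism, the quaternion algebras over $K_v$ are $M_2(K_v)$
and one division algebra $D_v$. For real $v$, the latter is Hamilton's algebra.
For finite $v$, it is $[a,b)_{K_v}$ for any $(a,b)\in R_v$.
\item[(L2)] For finite $v$, the map $v\circ\Nrd$ is a valuation on $D_v$, and its
residue ring is a finite commutative field.
\end{itemize}

Finally, define a nonempty open subset of $K_v^\times$ by
\[
 C_v=\begin{cases}
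 \{c\in K_v^\times:\ v(c)\ \text{is negative and odd}\}&\text{if $v$ is finite},\\
 \{c\in K_v:\ c>1/4\}&\text{if $v$ is real}.
 \end{cases}
\]

\begin{lemma}\label{lem:norms}
Let $Q$ be a quaternion algebra over $K$ with $\Delta(Q)\ne\varnothing$, and let
$c\in K$.

{\rm(i)} If $c\in\cN(Q)$ and $v\in\Delta(Q)$, then $v(c)\le0$ when $v$ is finite,
and $c\ge1/4$ in $K_v$ when $v$ is real.

{\rm(ii)} If $c\in C_v$ for all $v\in\Delta(Q)$, then $c\in\cN(Q)$.
\end{lemma}

\begin{proof}
(i) Let $\Trd(\alpha)=1$ and $\Nrd(\alpha)=c$. Both $\alpha$ and its conjugate
$1-\alpha$ have norm $c$, and their sum is $1$. For finite $v$, (L2) therefore
gives $0\ge v(c)$. For real $v$, the Hamilton quaternion $\alpha$ has real part
$1/2$, so $c\ge1/4$.

(ii) The polynomial $X^2-X+c$ has no root in $K_v$ for $v\in\Delta(Q)$. Indeed,
for real $v$ its discriminant is negative. For finite $v$, a root $t$ would have
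$v(t)<0$, and then $v(c)=2v(t)$ would be even. So the polynomial defines a
quadratic extension of $K$, which is separable since $2X-1\ne0$ in $K[X]$. By
Theorem \ref{thm:ABHN}(ii), the polynomial has a root $\alpha\in Q\sm K$. Then
$\Trd(\alpha)=1$ and $\Nrd(\alpha)=c$.
\end{proof}

Now put
\[
 g(a,b)=\frac{(1+4a)b}{a^2(a+b)^2}.
\]

\begin{lemma}[Commutator lemma]\label{lem:commutator}
Let $Q=[a,b)_K$, and let $v\in\Delta(Q)$ be finite. Then $a(a+b)\ne0$ and
$v(g(a,b))>0$. If $(a,b)\in R_v$, then $v(g(a,b))=1$.
\end{lemma}

\begin{proof}
The elements $e$ and $e+j$ have trace $1$, and their norms are $-a$ and $-(a+b)$.
By Lemma \ref{lem:norms}(i), these norms have valuation at most $0$. Hence they
are nonzero, and
\[
 \alpha=e^{-1}=\frac{e-1}{a}\quad\text{and}\quad
 \beta=(e+j)^{-1}=\frac{e+j-1}{a+b}
\]
lie in the valuation ring of $Q_v$. Since the residue ring is commutative,
\[
 \alpha\beta-\beta\alpha=\frac{ej-je}{a(a+b)}=\frac{(2e-1)j}{a(a+b)}
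\]
lies in the maximal ideal. Its reduced norm is $g(a,b)$, so $v(g(a,b))>0$.

An irreducible quadratic over a finite field has nonzero constant term and nonzero
discriminant. So if $(a,b)\in R_v$, then $a$, $1+4a$ and $a+b$ are units at $v$,
and $v(g(a,b))=v(b)=1$.
\end{proof}

\begin{remark}
Lemma \ref{lem:norms} is not new. Its method comes from \cite{R49} and \cite{Po},
and close variants are \cite[Lemma~4.1]{Daans2024} and the proof of
\cite[Lemma~2.1]{Sun3}. The idea of detecting the ramified places by one rational
function of $a$ and $b$ is due to Daans \cite[Section~5]{Daans2024}. His function
is different, and has a separate definition in characteristic $2$.
\end{remark}

\section{A four-variable family of quaternion parameters}\label{sec:family}

We first parametrize a set of pairs $(a,b)$ lying between two sets defined by open
local conditions. We then show that a quaternion algebra has a presentation
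satisfying such conditions whenever it has one locally.

\begin{lemma}[Parametrization lemma]\label{lem:param}
Let $S$ be a nonempty finite set of places with $|S|$ even, and let
$U_v\subseteq K_v^2$ $(v\in S)$ be nonempty open sets. There are nonempty open
sets $W_v\subseteq U_v$ and a map $\varphi:K^4\to K^2$, given by rational
functions whose common denominator has no zero in $K^4$, such that
\begin{equation}\label{eq:between}
 \bigcap_{v\in S}(K^2\cap W_v)\ \subseteq\ \varphi(K^4)\ \subseteq\
 \bigcap_{v\in S}(K^2\cap U_v).
\end{equation}
\end{lemma}

\begin{proof}
By Theorem \ref{thm:ABHN}(i), there is $H=[u,\pi)_K$ with $\Delta(H)=S$. Let
$v\in S$. As $H_v$ is a division algebra, the polynomial
$f(y)=y^2-y-u=\Nrd(y-e)$ has no zero in $K_v$. Hence
\[
 \sigma(c,y)=\left(\frac1{cf(y)},\ \frac y{cf(y)}\right)
\]
is a homeomorphism of $K_v^\times\times K_v$ onto itself, with inverse
\begin{equation}\label{eq:inverse}
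 (r,s)\longmapsto\left(\frac1{rf(s/r)},\ \frac sr\right).
\end{equation}
The functions $1/f(y)$ and $y/f(y)$ are continuous on $K_v$ and tend to $0$ as
$|y|_v\to\infty$. So the set
\[
 B_v=\{\sigma(c,y):\ c,y\in K_v,\ |c|_v\ge1/4\}
\]
is bounded. By weak approximation, choose $p\in K^2$ lying in every $U_v$, and
then $\varepsilon\in K^\times$ so small at each $v\in S$ that
$p+\varepsilon B_v\subseteq U_v$. Define
\begin{equation}\label{eq:phi}
 \varphi(y_1,\ldots,y_4)=p+\varepsilon\,\sigma\bigl(n_{u,\pi}(y_1,y_2,y_3),\,y_4\bigr)
\end{equation}
and $W_v=p+\varepsilon\,\sigma(C_v\times K_v)$. Each $W_v$ is nonempty, open and
contained in $U_v$.

The values of $n_{u,\pi}$ form the set $\cN(H)$, and by Lemma \ref{lem:norms}(i)
they satisfy $|c|_v\ge1/4$ for all $v\in S$. Therefore the denominator
$n_{u,\pi}(y_1,y_2,y_3)f(y_4)$ has no zero in $K^4$, and the second inclusion in
\eqref{eq:between} holds.

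Now let $(a,b)\in K^2$ lie in every $W_v$. Formula \eqref{eq:inverse} does not
depend on $v$, so $(a,b)=p+\varepsilon\sigma(c,y)$ with $c,y\in K$ and $c\in C_v$
for all $v\in S$. By Lemma \ref{lem:norms}(ii) we have $c\in\cN(H)$, and so
$(a,b)\in\varphi(K^4)$.
\end{proof}

\begin{remark}
Daans \cite[Section~4]{Daans2024} uses anisotropic forms to merge several
integrality conditions into one. The point of $\sigma$ is that the merging is
birational, so that one can solve for $a$ and $b$. This is why we do not need the
theorem of \cite{DDF}.
\end{remark}

\begin{lemma}[Approximation of presentations]\label{lem:approx}
Let $Q$ be a quaternion algebra over $K$, and let $T$ be a nonempty finite set of
places. For each $v\in T$, let $W_v\subseteq K_v^2$ be an open set containing a
pair $(a_v,b_v)$ with $Q_v\simeq[a_v,b_v)_{K_v}$. Then $Q\simeq[a,b)_K$ for some
$(a,b)\in K^2$ which lies in every $W_v$.
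\end{lemma}

\begin{proof}
Given elements $e,\beta$ of $Q$ (or of $Q_v$) with $\Trd(e)=1$, put
\[
 j=e\beta-\beta e,\qquad a=-\Nrd(e),\qquad b=-\Nrd(j).
\]
Then $e^2-e=a$, and $j^2=b$ because $\Trd(j)=0$. Also
$ej+je=e^2\beta-\beta e^2=j$. Thus \eqref{eq:relations} holds. If $e,\beta\in Q$
and $(1+4a)b\ne0$, we get a homomorphism $[a,b)_K\to Q$. It is an isomorphism,
since both algebras are simple of dimension $4$.

Let $e_v,j_v\in Q_v$ be the standard generators of $[a_v,b_v)_{K_v}$, and put
$\beta_v=(2e_v-1)^{-1}j_v$. Then $e_v\beta_v-\beta_ve_v=j_v$, so $(e_v,\beta_v)$
yields the pair $(a_v,b_v)$. The pairs $(e,\beta)$ with $\Trd(e)=1$ form an affine
space over $K$. By weak approximation, it has a $K$-point as close as we wish to
$(e_v,\beta_v)$ for all $v\in T$. By continuity, the resulting $(a,b)$ lies in
every $W_v$ and satisfies $(1+4a)b\ne0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

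Call a finite set $S$ of places \emph{admissible} if $|S|$ is even and $S$
contains all real places and at least one finite place. Fix such a set $S$ and a
finite place $v_0\in S$. Since $|S|\ge2$, strong approximation gives
$\rho\in\cO_S$ with $v_0(\rho)=-1$. Put
\[
 U_{v_0}=R_{v_0},\qquad
 U_v=\{(a,b)\in K_v^2:\ |a|_v<1/4,\ b\ne0\}\quad(v\in S\sm\{v_0\}).
\]
For $v\in S$ and $(a,b)\in U_v$, we have $(1+4a)b\ne0$, and
\begin{equation}\label{eq:local}
 [a,b)_{K_v}\ \text{is a division algebra}\iff v=v_0.
\end{equation}
For $v=v_0$ this is (L1). For $v\ne v_0$, the polynomial $X^2-X-a$ has a root
$t\in K_v$, by Hensel's lemma if $v$ is finite and because $1+4a>0$ if $v$ is
real. Then $t-e$ is a nonzero element of norm $0$.

Let $\varphi$ and $W_v$ $(v\in S)$ be given by Lemma \ref{lem:param} for these
sets $U_v$.

\begin{proposition}\label{prop:main}
For every $x\in K$,
\[
 x\notin\cO_S\iff\exists(a,b)\in\varphi(K^4)\
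 \bigl[g(a,b)(x^2+\rho)^2\in\cN([a,b)_K)\bigr].
\]
\end{proposition}

\begin{proof}
Suppose that $(a,b)$ is as on the right, and let $Q=[a,b)_K$. By
\eqref{eq:between} and \eqref{eq:local}, we have $\Delta(Q)\cap S=\{v_0\}$. Since
$|\Delta(Q)|$ is even, there is a place $w\in\Delta(Q)\sm S$, and $w$ is finite.
Lemmas \ref{lem:norms}(i) and \ref{lem:commutator} give
\[
 w\bigl(g(a,b)(x^2+\rho)^2\bigr)\le0<w(g(a,b)).
\]
Hence $w(x^2+\rho)<0$. As $w(\rho)\ge0$, we get $w(x)<0$.

Conversely, suppose that $w(x)<0$ with $w\in V_K\sm S$. By Theorem
\ref{thm:ABHN}(i), there is $Q$ with $\Delta(Q)=\{v_0,w\}$. Put $W_w=R_w$. By (L1)
and \eqref{eq:local}, every pair in $W_v$ is a presentation of $Q_v$, for each
$v\in S\cup\{w\}$. So Lemma \ref{lem:approx} gives $Q\simeq[a,b)_K$ with $(a,b)$
in all these sets $W_v$, and $(a,b)\in\varphi(K^4)$ by \eqref{eq:between}.

Let $v\in\{v_0,w\}$. Then $(a,b)\in R_v$, so $v(g(a,b))=1$ by Lemma
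\ref{lem:commutator}. Moreover $v(x^2+\rho)<0$. For $v=w$ this holds because
$w(x^2)<0\le w(\rho)$, and for $v=v_0$ it holds because
$v_0(x^2)\ne-1=v_0(\rho)$. Hence $g(a,b)(x^2+\rho)^2$ has negative odd valuation
at both places of $\Delta(Q)$. By Lemma \ref{lem:norms}(ii), it belongs to
$\cN(Q)$.
\end{proof}

It remains to write down the polynomial. Let $(a,b)=\varphi(Y_1,\ldots,Y_4)$ be
the pair of rational functions \eqref{eq:phi}, whose common denominator is
\[
 d=n_{u,\pi}(Y_1,Y_2,Y_3)\,(Y_4^2-Y_4-u).
\]
With $n_{a,b}$ as in \eqref{eq:n}, put
\begin{equation}\label{eq:F}
 F_S=d^6\Bigl(a^2(a+b)^2\,n_{a,b}(Y_5,Y_6,Y_7)-(1+4a)\,b\,(X^2+\rho)^2\Bigr).
\end{equation}
The expression in the large parentheses has degree $6$ in $(a,b)$, so
$F_S\in K[X,Y_1,\ldots,Y_7]$. Neither $d$ nor $a(a+b)$ vanishes at a point of
$K^4$, by Lemma \ref{lem:param} and by Lemma \ref{lem:commutator} at $v_0$.
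Therefore Proposition \ref{prop:main} says that
\[
 x\notin\cO_S\iff\exists y_1,\ldots,y_7\in K\,[F_S(x,y_1,\ldots,y_7)=0].
\]

Finally, let $S_0\subseteq V_K$ be any finite set, and let $S_1$ consist of $S_0$
and the real places. Adding one or two new finite places to $S_1$, according to
the parity of $|S_1|$, gives an admissible set. Doing this twice, with disjoint
choices, gives admissible sets $S$ and $S'$ with $S\cap S'=S_1$. Then
$\cO_{S_0}=\cO_S\cap\cO_{S'}$, and $F=F_SF_{S'}$ has the property required in
Theorem \ref{thm:main}. \qed

\begin{remark}
The polynomial \eqref{eq:F} depends on $K$ and $S$ only through the constants
$u,\pi,\varepsilon,\rho$ and the point $p$, and its total degree is at most $28$.
Thus $F$ has degree at most $56$ for all $K$ and $S_0$. Auxiliary sets of places
with empty intersection, as in the last step, are also used by Hu
\cite[Section~4]{Hu}.
\end{remark}

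\end{document}
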